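\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Mathematical analysis of three-dimensional models\\ for aging fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions, for large data and in dimensions two and three, to the Navier-Stokes equations coupled with a fluidity model of aging or with the H\'ebraud-Lequeux model. No spatial diffusion is added to these models. Both results follow from an existence, stability and weak-strong uniqueness theorem for fluids whose stress is a general functional of the history of the velocity gradient. We also derive, as a singular limit of the fluidity model, a model in which the material both solidifies and fluidizes in finite time.
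\end{abstract}

\section{Introduction}

Pastes and colloidal glasses stiffen when they are left at rest and soften when they are made to flow. Derec, Ajdari and Lequeux~\cite{DAL} describe this competition with one scalar field, the \emph{fluidity}~$f$, which is the rate at which the stress relaxes. This article deals with general incompressible flows of such materials, in dimension $d=2$ or $3$. The velocity $u$, the pressure $\pi$, the symmetric extra stress $\tau$ and the fluidity solve
\begin{subequations}\label{sys}
\begin{align}
&\rho(\partial_tu+u\cdot\nabla u)=\eta\Delta u-\nabla\pi+\dv\tau+g,\qquad \dv u=0,\label{sysa}\\
&\lambda\big(\partial_t\tau+u\cdot\nabla\tau-W\tau+\tau W-\alpha(D\tau+\tau D)\big)=2GD-f\tau,\label{sysb}\\
&\partial_tf+u\cdot\nabla f=(-1+\xi|\tau|)f^2-\nu f^3.\label{sysc}
\end{align}
\end{subequations}
Here $D$ and $W$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)_{ij}$, the norm $|\tau|$ is the Frobenius norm, and $g$ is a given force. The constants $\rho,\eta,\lambda,G,\xi,\nu$ are positive. The parameter $\alpha\in[-1,1]$ selects the objective derivative, which is upper-convected for $\alpha=1$ and corotational for $\alpha=0$. We call $w=1/f$ the \emph{age}: it grows at rate $1+\nu f$ and is consumed at rate $\xi|\tau|$.

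For a Couette flow with normal stresses neglected, \eqref{sys} becomes the one-dimensional system of Benoit, He, Le Bris and Leli\`evre~\cite{BHLL}. They proved that this system is globally well posed and studied its longtime behaviour. We take up two problems that they left open. The first is existence in dimension two or more. The second concerns modelling. Under~\eqref{sysc} a solid particle ($f=0$) never flows again, and a fluid particle never becomes solid in finite time. They asked for a mathematically well founded model in which both transitions occur.

The closest existence results concern polymers. Without stress diffusion, global weak solutions were obtained by Lions and Masmoudi~\cite{LM} for the corotational Oldroyd model, and by Masmoudi for the FENE-P, Giesekus and Phan-Thien--Tanner models~\cite{M1} and for FENE dumbbells~\cite{M2}. Complete proofs for the Giesekus model are in~\cite{BLLM} for $d=2$ and in~\cite{BLM} for $d=3$, and thermal effects are included in~\cite{BLW}. These works propagate compactness through an evolution inequality for a defect measure, derived from the algebra of the model at hand. For related models with a yield stress, \cite{EHM} adds stress diffusion and \cite{EHL} weakens the notion of solution. The H\'ebraud-Lequeux model~\cite{HL}, a mesoscopic counterpart of fluidity models (see~\cite{BLL}), was coupled to a Couette flow in~\cite{CCGL} and given a tensorial form in~\cite{OR}. We know of no large-data existence theorem for general flows of either aging model.

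\medskip
The paper proceeds as follows.

In Section~\ref{sec:gen} we forget the form of the constitutive equations. The stress of a particle is any functional of the velocity gradients that it has experienced, subject to three conditions. Only a finite amount of work can be extracted from the particle. The stress grows at most linearly with the gradient in $L^2$ in time. The memory is locally Lipschitz. Theorem~\ref{th:gen} gives global weak solutions, their stability under changes of the law, and weak-strong uniqueness. The internal variables may be infinite-dimensional, may obey unilateral constraints, and may act on the viscosity. The idea of propagating compactness along the flow comes from~\cite{LM,M1,M2}. The new ingredient is Lemma~\ref{lem:mon}: the three conditions make the law monotone up to an error that the Gronwall Lemma absorbs, one trajectory at a time.

Section~\ref{sec:fl} applies this to~\eqref{sys}, for all values of the coefficients (Theorem~\ref{th:fl}). When $\alpha\ne0$, the free energy only bounds the stress in $L^1$. The missing $L^2$ bound comes from rejuvenation. We also show that the unforced solution returns to rest and that almost every particle obeys the aging law $f\sim1/t$ (Theorem~\ref{th:long}).

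Section~\ref{sec:lim} addresses the modelling problem. We multiply the left-hand side of~\eqref{sysc} by $\eps$ and prove that, as $\eps\to0$, this equation is replaced by
\begin{equation}\label{limit}
\partial_tw+u\cdot\nabla w=1-\xi|\tau|+\nu f,\qquad w\ge0,\quad f\ge0,\quad fw=0
\end{equation}
(Theorem~\ref{th:lim}). In this model a particle is solid as soon as its stress falls below $1/\xi$, and it then starts to age. It flows again when the excess stress has consumed its age. In the Couette setting of~\cite{BHLL} we prove that the limit model is well posed, that any imposed shear fluidizes the whole sample in finite time, and that a sample of low energy between fixed walls becomes entirely solid in finite time (Theorem~\ref{th:1d}).

Section~\ref{sec:hl} treats the H\'ebraud-Lequeux model (Theorem~\ref{th:hl}).

\medskip
The results have the following limits. For general flows we prove neither regularity nor unconditional uniqueness, even when $d=2$. The assumption $\eta>0$ is used throughout. When $\alpha\neq0$ the initial age must be bounded, and the Oldroyd-B model itself, which has no rejuvenation, is not covered.

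\section{Global existence for fluids with memory}\label{sec:gen}

\subsection{Setting and statement}

Let $\T$ be a flat torus of dimension $d\in\{2,3\}$ and $\Omega\subset\T$ an open set. This includes bounded domains, periodic channels and $\T$ itself. Let $H$ and $V$ be the closures in $L^2(\T)$ and $H^1(\T)$ of the divergence-free fields in $C_c^\infty(\Omega)$. The walls move with a smooth divergence-free field $U$ on $[0,\infty)\times\T$ which is tangent to them, in the sense that $\dv(1_\Omega U)=0$. We always assume
\[
v_0:=u_0-U(0)\in H,\qquad g\in L^2_{loc}([0,\infty);L^2(\T)).
\]
We write $Q=(0,T)\times\T$, we denote by $\|\cdot\|_t$ the norm of $L^2(0,t)$, and by $A^s$, $A^a$ the symmetric and skew parts of a matrix $A$.

We use the following results of DiPerna and Lions~\cite{DL}. A divergence-free field $b\in L^2(0,T;H^1(\T))$ has an essentially unique flow $X$ such that $X(\cdot,y)$ is an absolutely continuous integral curve starting from $y$, for almost every $y$, and $X(t,\cdot)$ preserves the Lebesgue measure. The maps $X(t,\cdot)$ are invertible up to null sets. Bounded solutions of the transport equation are constant along almost every trajectory. If fields $b_n$ of this class converge to $b$ in $L^1(Q)$, their flows converge in measure on $Q$. We write $F\circ X$ for $F(t,X(t,y))$.

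A \emph{history} is a function $A\in L^2_{loc}([0,\infty))$ with values in traceless matrices. A \emph{law} assigns to each particle $y\in\Omega$ and each history the stress
\[
S_y[A]=\mu_y[A]\,A^s+\sigma_y[A].
\]
The scalar $\mu_y[A]$ and the symmetric matrix $\sigma_y[A]$ are continuous in time and Borel in $(y,A)$. Their values at time $t$ depend only on the restriction of $A$ to $(0,t)$. The dependence on $y$ carries the initial state of the material. We set $S_y=0$ for $y\notin\Omega$ and often omit $y$.

\begin{dfn}
A law is \emph{admissible} if for every $T$ there are a constant $\kappa$, a function $k\in L^2(\Omega)$ and measurable functions $L_R:\Omega\to[1,\infty)$, $R\in\mathbb N$, such that for all $y\in\Omega$, $t\le T$ and all histories $A,B$:
\begin{itemize}
\item[(H1)] $\int_0^tS_y[A]:A\ge-k(y)^2$;
\item[(H2)] $\|S_y[A]\|_t\le k(y)+\kappa\|A\|_t$ and $0\le\mu_y[A](t)\le\kappa$;
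\item[(H3)] if $\|A\|_T\le R$ and $m(t):=\int_0^t|B-A|\le1/L_R(y)$, then
\[
|\mu_y[B]-\mu_y[A]|(t)+|\sigma_y[B]-\sigma_y[A]|(t)\le L_R(y)\,m(t).
\]
\end{itemize}
\end{dfn}

No integrability in $y$ and no growth condition in $R$ is imposed on $L_R$.

\begin{dfn}
A \emph{weak solution} for the law $S$ is a pair $(u,\tau)$ with the following properties for every $T$. The field $v=u-U$ belongs to $C_w([0,T];H)\cap L^2(0,T;V)$, with $v(0)=v_0$, and $\tau\in L^2(Q)$. Equation~\eqref{sysa} holds against divergence-free test fields supported in $(0,T)\times\Omega$. If $X$ is the flow of $u$, then $\tau\circ X=S[\nabla u\circ X]$ almost everywhere. Finally, for all $t$,
\begin{equation}\label{en}
\frac\rho2\|v(t)\|_{L^2}^2+\int_0^t\!\!\int_\T(\eta\nabla u+\tau):\nabla v\le\frac\rho2\|v_0\|_{L^2}^2+\int_0^t\!\!\int_\T(g-\rho\partial_tU-\rho u\cdot\nabla U)\cdot v .
\end{equation}
The solution is \emph{regular} on $[0,T]$ if, for some $\ell\in L^2(0,T)$, we have $|\nabla u(t)|\le\ell(t)$ and both $\nabla u(t)$ and $\tau(t)$ are $\ell(t)$-Lipschitz on $\Omega$.
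\end{dfn}

Whenever $u-U\in L^2(0,T;V)$ we have $\dv(1_\Omega u)=0$, so the flow of $u$ leaves $\Omega$ invariant up to null sets.

\begin{thm}\label{th:gen}
Let $S$ be an admissible law.
\begin{itemize}
\item[(i)] There exists a global weak solution.
\item[(ii)] Let $S^n$ be admissible laws with the same $\kappa,k,L_R$ as $S$, such that $S^n_y[A]\to S_y[A]$ in $L^2_{loc}([0,\infty))$ for all $y$ and $A$. Any sequence $(u_n,\tau_n)$ of corresponding weak solutions has a subsequence converging to a weak solution $(u,\tau)$ for $S$. For all $T$ and all $1\le q<2$, we have $u_n\to u$ in $L^2(Q)$ and $(\nabla u_n,\tau_n)\to(\nabla u,\tau)$ in $L^q(Q)$.
\item[(iii)] Assume that $k$ and each $L_R$ are bounded. Let $(u,\tau)$ be a weak solution for $S$. Let $(\tilde u,\tilde\tau)$ be a solution for a law $\tilde S$, with the same $u_0,U,g$, which is regular on $[0,T]$ and has flow $\tilde X$. With $\tilde A=\nabla\tilde u\circ\tilde X$,
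\[
\sup_{t\le T}\|(u-\tilde u)(t)\|_{L^2}+\|\nabla(u-\tilde u)\|_{L^2(Q)}+\|\tau-\tilde\tau\|_{L^2(Q)}\le C\|S[\tilde A]-\tilde S[\tilde A]\|_{L^2(Q)} .
\]
The constant depends on $S$ only through $\kappa$ and the bounds on $k,L_R$. In particular the two solutions coincide if $\tilde S=S$.
\end{itemize}
\end{thm}

\begin{rmk}
Consider a stress $\sigma(Z)$, where $Z'=F_0(Z)+F_1(Z)A$ in an open subset of $\mathbb R^N$ and $\sigma,F_0,F_1$ are locally Lipschitz. Suppose that a free energy $\Psi\ge0$, with compact sublevel sets and integrable initial value, satisfies $\Psi(Z)'\le\sigma:A-c|\sigma|^2$ with $c>0$. Integration gives (H1) and (H2). It also confines $Z$ to a compact set depending on $y$ and $R$, so that the Gronwall Lemma gives (H3). In this way (i) recovers the known finite-energy solutions of the corotational Oldroyd, Giesekus and FENE-P models.
\end{rmk}

\subsection{Two lemmas}

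\begin{lem}\label{lem:mon}
Let $S$ be admissible, $\delta>0$, $y\in\Omega$ and $\|A\|_T\le R$. There is a constant $K$, depending only on $\delta,T,\kappa,R$ and on upper bounds for $k(y)$ and $L_R(y)$, such that for every history $B$ and $t\le T$,
\begin{align}
\|S[B]-S[A]\|_t&\le K\|B-A\|_t,\label{lip}\\
-\int_0^t(S[B]-S[A]):(B-A)&\le\delta\|B-A\|_t^2+K\int_0^t(1+|A|^2)\,m^2,\label{mon}
\end{align}
where $m(s)=\int_0^s|B-A|\le\sqrt T\|B-A\|_s$.

Moreover, let $A_n,B_n$ be traceless and bounded in $L^2(Q)$, with $B_n-A_n\to0$ in $L^1((0,T)\times\Omega)$. If the laws $S^n$ are admissible with the same $\kappa,k,L_R$, then
\begin{equation}\label{meas}
S^n[B_n]-S^n[A_n]\to0\quad\text{in measure on }Q.
\end{equation}
\end{lem}

\begin{proof}
Write $L=L_R(y)$. Suppose first that $m(t)\le1/L$. By (H3) we have, on $(0,t)$,
\begin{equation}\label{near}
S[B]-S[A]=\mu[B](B-A)^s+r,\qquad |r|\le L(1+|A|)\,m .
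\end{equation}
Since $0\le\mu[B]\le\kappa$, this gives~\eqref{lip} and, by the Young inequality, \eqref{mon}.

For an arbitrary $B$, (H1) and (H2) give
\begin{align}
-\int_0^t(S[B]-S[A]):(B-A)&\le k^2+\|S[B]\|_t\|A\|_t+\|S[A]\|_t\|B-A\|_t\nonumber\\
&\le\frac\delta2\|B-A\|_t^2+C_{\delta,\kappa}\big(k^2+\|A\|_t^2\big).\label{far}
\end{align}
Suppose now that $m(t)>1/L$. The last term of~\eqref{far} is at most $Mm(t)^2$ with $M=C_{\delta,\kappa}(k^2+R^2)L^2$, and
\[
Mm(t)^2=2M\int_0^tm\,|B-A|\le\frac\delta2\|B-A\|_t^2+\frac{2M^2}\delta\int_0^tm^2 .
\]
This proves~\eqref{mon}. Likewise $\|S[B]-S[A]\|_t\le\kappa\|B-A\|_t+2(k+\kappa R)Lm(t)$, which proves~\eqref{lip}.

For~\eqref{meas}, choose $R$ and then $L$ so large that the set of $y$ with $\|A_n\|_T>R$ or $L_R(y)>L$ has small measure, uniformly in $n$. The functions $m_n(y)=\int_0^T|B_n-A_n|$ tend to zero in measure on $\Omega$. Outside the previous set, and where $m_n\le1/L$, \eqref{near} bounds the $L^1(0,T)$ norm of $S^n[B_n]-S^n[A_n]$ by $(\kappa+LT+LR\sqrt T)\,m_n$.
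\end{proof}

\begin{lem}\label{lem:comp}
Let $X_n,X$ be flows as above, with $X_n\to X$ in measure. If $F\in L^q(Q)$ and $1\le q<\infty$, then $F\circ X_n\to F\circ X$ in $L^q(Q)$. If $h_n\wto h$ weakly in $L^1(Q)$, then $h_n\circ X_n\wto h\circ X$ weakly in $L^1(Q)$.
\end{lem}

\begin{proof}
The first claim is clear for continuous $F$ and follows by density. Since $X$ is invertible, every bounded function has the form $\psi\circ X$ with $\psi$ bounded, and
\[
\int_Q(h_n\circ X_n)(\psi\circ X)=\int_Qh_n\psi+\int_Q(h_n\circ X_n)(\psi\circ X-\psi\circ X_n).
\]
In the last integral the first factor is equi-integrable, while the second is bounded and tends to zero in measure. This integral therefore tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gen}}

There are seven steps. Step~1 builds approximate solutions. Steps~2 to~6 pass to the limit and prove (i) and (ii) together. Step~7 proves (iii).

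\step{1}{A regularized problem}
Let $J_n$ be the convolution in space with an even nonnegative mollifier of radius $1/n$. Following Leray, we look for $u_n=U+v_n$, with $v_n(t)\in V$ and $v_n(0)=v_0$, such that
\begin{equation}\label{app}
\begin{gathered}
\rho(\partial_tu_n+b_n\cdot\nabla u_n)=\eta\Delta u_n-\nabla\pi_n+\dv J_n\tau_n+g\quad\text{in }\Omega,\\
b_n=J_nu_n,\qquad \tau_n\circ X_n=S[\nabla b_n\circ X_n],
\end{gathered}
\end{equation}
where $X_n$ is the flow of $b_n$ on $\T$.

Fix $n$ and $T$. Given $\hat v\in L^2(0,T;H)$, let $b=J_n(U+\hat v)$, with flow $X$, and define $\tau$ by $\tau\circ X=S[\nabla b\circ X]$. Integrating (H1) and (H2) in $y$, we get
\begin{equation}\label{work}
\int_0^t\!\!\int_\T\tau:\nabla b\ge-\|k\|_{L^2}^2,\qquad\|\tau\|_{L^2((0,t)\times\T)}\le\|k\|_{L^2}+\kappa\|\nabla b\|_{L^2((0,t)\times\T)} .
\end{equation}
Since $b\in L^2(0,T;L^\infty)$, the linear problem
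\[
\rho(\partial_tv+b\cdot\nabla v)-\eta\Delta v+\nabla\pi=\dv J_n\tau+g+\eta\Delta U-\rho\partial_tU-\rho b\cdot\nabla U,\qquad v(0)=v_0,
\]
has a unique solution $v=\mathcal F(\hat v)$ in $L^2(0,T;V)\cap H^1(0,T;V')$. The map $\mathcal F$ is compact on $L^2(0,T;H)$ by the Aubin-Lions Lemma. It is also continuous. Indeed, if $\hat v_j\to\hat v$, then $b_j\to b$ in $L^2(0,T;C^2)$. The stresses are bounded in $L^2(Q)$ and converge in measure by~\eqref{meas} and Lemma~\ref{lem:comp}, so we may pass to the limit in the linear problem.

If $v=\theta\mathcal F(v)$ with $\theta\in[0,1]$, then
\begin{align*}
\frac\rho2\|v(t)\|_{L^2}^2+\int_0^t\!\!\int_\T\big(\eta|\nabla v|^2+\theta\tau:\nabla b\big)
=\frac{\rho\theta^2}2\|v_0\|_{L^2}^2&+\theta\int_0^t\!\!\int_\T(J_n\tau-\eta\nabla v):\nabla U\\
&+\theta\int_0^t\!\!\int_\T(g-\rho\partial_tU-\rho b\cdot\nabla U)\cdot v .
\end{align*}
By~\eqref{work}, the Young inequality and the Gronwall Lemma,
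\begin{equation}\label{bd}
\|v\|_{L^\infty(0,T;H)}+\|v\|_{L^2(0,T;V)}+\|\tau\|_{L^2(Q)}\le C_T,
\end{equation}
uniformly in $\theta$ and $n$. Schaefer's theorem gives a fixed point. We take $T=n$ to define $u_n$, which then satisfies~\eqref{bd} for each $T\le n$.

\step{2}{Weak limits}
In case (i) we set $S^n=S$. In case (ii) we let $J_n$ be the identity, so that $b_n=u_n$; the bound~\eqref{bd} then follows from~\eqref{en} and~\eqref{work}. We fix $T$ and extract subsequences freely, a diagonal argument giving the result for all $T$.

The derivatives $\partial_tv_n$ are bounded in $L^{4/3}(0,T;V')$ and $u_n$ is bounded in $L^{10/3}(Q)$. As for the Navier-Stokes equations~\cite{Temam}, we may assume that $v_n\to v$ in $C_w([0,T];H)$ and weakly in $L^2(0,T;V)$, that $u_n$ and $b_n$ tend to $u=U+v$ in $L^3(Q)$, and that $\tau_n\wto\tau$ in $L^2(Q)$. Then $(u,\tau)$ satisfies~\eqref{sysa}, and $X_n$ converges in measure to the flow $X$ of $u$. It remains to identify $\tau$ and to prove~\eqref{en}. We set
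\[
\beta_n=\nabla b_n-\nabla u,\qquad z_n=\tau_n-\tau .
\]
Both sequences tend to zero weakly in $L^2(Q)$.

\step{3}{Local relation between the oscillations}
For a matrix field $F$ on $Q$, let $\mathcal TF=\nabla\varphi$, where $\varphi$ solves the periodic Stokes problem
\[
\rho\partial_t\varphi-\eta\Delta\varphi+\nabla\pi=\dv F,\qquad\dv\varphi=0,\qquad\varphi(0)=0 .
\]
By maximal regularity for the heat equation, $\mathcal T$ is bounded on $L^q(Q)$ for $1<q<\infty$. The operators $\mathcal T_n=J_n\mathcal TJ_n$ are thus uniformly bounded. The energy identity for $\varphi$ and the symmetry of $J_n$ give
\begin{equation}\label{neg}
\int_Q\eta|\mathcal T_nF|^2+F:\mathcal T_nF\le\int_Q\eta|\mathcal TJ_nF|^2+J_nF:\mathcal TJ_nF\le0,\qquad F\in L^2(Q).
\end{equation}
We claim that for every $\chi\in C_c^\infty((0,T)\times\Omega)$,
\begin{equation}\label{loc}
\chi\beta_n-\mathcal T_n(\chi z_n)\to0\quad\text{in }L^{3/2}(Q).
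\end{equation}

Let $e_n=u_n-u$ and $F_n=J_n\tau_n-\tau-\rho(u_n\otimes b_n-u\otimes u)$. Then $F_n-J_nz_n\to0$ strongly and $F_n\wto0$ weakly in $L^{3/2}(Q)$. In $(0,T)\times\Omega$ we have $(\rho\partial_t-\eta\Delta)\curl e_n=\curl\dv F_n$. Let $\varphi_n$ be the Stokes solution associated with $\chi F_n$. The function $r_n=\chi\curl e_n-\curl\varphi_n$ vanishes for small $t$ and solves, on $Q$,
\[
(\rho\partial_t-\eta\Delta)r_n=\dv P_n+P_n',
\]
where $P_n$ and $P_n'$ are linear expressions in $(\nabla e_n,F_n)$ with smooth coefficients. These tend to zero weakly in $L^{3/2}(Q)$. The periodic heat kernel and its gradient are integrable on $Q$, so the associated convolutions are compact on $L^{3/2}(Q)$. Hence $r_n\to0$ strongly.

Since $e_n\to0$ strongly, both the curl and the divergence of $\chi e_n-\varphi_n$ tend to zero in $L^{3/2}(Q)$. By the Calder\'on-Zygmund inequality, so does $\chi\nabla e_n-\mathcal T(\chi F_n)$. We apply $J_n$ to this difference. The commutator of $J_n$ with $\chi$ tends to zero in operator norm, and $\beta_n-J_n\nabla e_n\to0$ in $L^2(Q)$. This proves~\eqref{loc}.

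\step{4}{A pointwise inequality}
We use the subsequence splitting lemma~\cite[Section~5.2]{AK}: a bounded sequence in $L^1(Q)$ has a subsequence $h_n$ such that $h_n1_{Q\setminus E_n}$ is equi-integrable, for some sets $E_n$ with $|E_n|\to0$. We apply it to $|\beta_n|^2+|z_n|^2$ and set $\beta_n'=\beta_n1_{Q\setminus E_n}$ and $z_n'=z_n1_{Q\setminus E_n}$. The differences $\beta_n-\beta_n'$ and $z_n-z_n'$ tend to zero in $L^{3/2}(Q)$. We may assume that
\[
|\beta_n'|^2\wto\mathfrak b,\qquad z_n':\beta_n'\wto\mathfrak c\qquad\text{weakly in }L^1(Q).
\]
The sequence $|\mathcal T_n(\chi z_n')|^2$ is equi-integrable. To see this, split $z_n'$ into a uniformly bounded part and a part that is uniformly small in $L^2$, and use the bounds on $\mathcal T_n$ in $L^4$ and $L^2$. By~\eqref{loc} and the Vitali Theorem, $\chi\beta_n'-\mathcal T_n(\chi z_n')\to0$ in $L^2(Q)$. Now~\eqref{neg} gives $\int\chi^2(\eta\mathfrak b+\mathfrak c)\le0$ for every $\chi$, that is,
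\begin{equation}\label{point}
\eta\mathfrak b+\mathfrak c\le0\quad\text{a.e. in }(0,T)\times\Omega .
\end{equation}
This is a version, suited to~\eqref{app}, of the identity for biting limits that is proved in~\cite{BLM} by Lipschitz truncation.

\step{5}{Identification of the stress}
We introduce the histories
\[
A=\nabla u\circ X,\qquad B_n=\nabla b_n\circ X_n,\qquad\gamma_n=\beta_n'\circ X_n,\qquad B_n'=A+\gamma_n .
\]
They are bounded in $L^2(Q)$. By Lemma~\ref{lem:comp}, $\gamma_n\wto0$ in $L^2(Q)$ and $B_n-B_n'\to0$ in $L^1(Q)$. By (H2) and dominated convergence, $S^n[A]\to S[A]$ in $L^2(Q)$. Since $S^n[B_n]=\tau_n\circ X_n$, we have
\[
S^n[B_n']-S^n[A]=z_n'\circ X_n+(\tau\circ X-S[A])+R_n,
\]
where
\[
R_n=(S^n[B_n']-S^n[B_n])+(z_n-z_n')\circ X_n+(\tau\circ X_n-\tau\circ X)+(S[A]-S^n[A]).
\]
The sequence $R_n$ is bounded in $L^2(Q)$ and tends to zero in measure, by~\eqref{meas}. As $|\gamma_n|^2$ is equi-integrable, $R_n:\gamma_n\to0$ in $L^1(Q)$. The fixed function $\tau\circ X-S[A]$ lies in $L^2(Q)$, so its product with $\gamma_n$ tends to zero weakly in $L^1(Q)$. Lemma~\ref{lem:comp} thus yields
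\begin{equation}\label{wl}
|\gamma_n|^2\wto\mathfrak b\circ X,\qquad(S^n[B_n']-S^n[A]):\gamma_n\wto\mathfrak c\circ X\qquad\text{weakly in }L^1(Q).
\end{equation}

For almost every $y\in\Omega$ we apply~\eqref{mon} with $\delta=\eta/2$. We obtain a finite measurable $K(y)$, independent of $n$, such that
\[
-\int_0^t(S^n[B_n']-S^n[A]):\gamma_n\le\frac\eta2\|\gamma_n\|_t^2+K(y)\int_0^t(1+|A(s,y)|^2)\|\gamma_n\|_s^2\,ds .
\]
We integrate over any measurable subset of $\Omega$ on which $K$ and $\|A\|_T$ are bounded. The right-hand side is then the integral of $|\gamma_n|^2$ against a fixed bounded weight, so~\eqref{wl} lets us pass to the limit. Set $E(t,y)=\int_0^t\mathfrak b\circ X$. Using~\eqref{point} and the invariance of $\Omega$, we find
\[
\eta E(t,y)\le\frac\eta2E(t,y)+K(y)\int_0^t(1+|A(s,y)|^2)E(s,y)\,ds
\]
for almost every $y\in\Omega$ and all rational $t$, hence for all $t\le T$ by continuity. The Gronwall Lemma gives $E=0$. Therefore
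\begin{equation}\label{strong}
B_n\to A\quad\text{in }L^1((0,T)\times\Omega).
\end{equation}

By~\eqref{meas}, $\tau_n\circ X_n\to S[A]$ in measure. The same sequence converges weakly to $\tau\circ X$, so $\tau\circ X=S[A]$. Since $X_n$ preserves the measure, Lemma~\ref{lem:comp} also gives $\tau_n\to\tau$ in $L^q(Q)$ for $q<2$. In case (ii), \eqref{strong} gives $\nabla u_n\to\nabla u$ in the same way, because $X_n$ preserves $\Omega$ and $\nabla u_n=\nabla u$ almost everywhere outside $\Omega$.

\step{6}{The energy inequality}
The pair $(u_n,J_n\tau_n)$ satisfies~\eqref{en} with $b_n\cdot\nabla U$ in place of $u\cdot\nabla U$. Since $J_n$ is a contraction in $L^2$, we only need to prove
\begin{equation}\label{lsc}
\liminf_n\int_0^t\!\!\int_\T\eta|B_n|^2+S^n[B_n]:B_n\ge\int_0^t\!\!\int_\T\eta|A|^2+S[A]:A .
\end{equation}
We know that $B_n\wto A$ and $S^n[B_n]\wto S[A]$ weakly, and that $S^n[A]\to S[A]$ strongly, in $L^2(Q)$. Hence the two integrals in~\eqref{lsc} differ by $\int_\T I_n\,dy+o(1)$, where
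\[
I_n(y)=\int_0^t\eta|B_n-A|^2+(S^n[B_n]-S^n[A]):(B_n-A).
\]
Outside $\Omega$ we have $I_n\ge0$. On $\Omega$, the negative part of $I_n$ tends to zero in measure by~\eqref{mon} and~\eqref{strong}. By~\eqref{far} it is at most $C(k^2+\|A\|_T^2)$, which is integrable. Dominated convergence gives~\eqref{lsc}. This completes the proof of (i) and (ii).

\step{7}{Comparison with a regular solution}
Let $e=u-\tilde u$. As $\tau,\tilde\tau\in L^2(Q)$ and $\tilde u\in L^2(0,T;W^{1,\infty})$, the classical weak-strong computation for the Navier-Stokes equations applies. One adds~\eqref{en} to the energy equality for $\tilde u$, and subtracts each equation tested with the other solution minus $U$, mollified in time. The result is
\begin{equation}\label{rel}
\frac\rho2\|e(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega\eta|\nabla e|^2+(\tau-\tilde\tau):\nabla e\le\rho\int_0^t\ell\,\|e\|_{L^2}^2 .
\end{equation}
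Let $B=\nabla u\circ X$ and $r_0=S[\tilde A]-\tilde S[\tilde A]$. For $y\in\Omega$,
\[
\nabla e\circ X=B-\tilde A+r_1,\qquad(\tau-\tilde\tau)\circ X=S[B]-S[\tilde A]+r_0+r_2,
\]
where $|r_1|,|r_2|\le\ell\zeta$ and $\zeta=\operatorname{dist}(X,\tilde X)$. From $\partial_t\zeta\le|e\circ X|+\ell\zeta$ we get
\[
\int_0^t\!\!\int_\Omega|r_1|^2+|r_2|^2\le C\int_0^t\|e\|_{L^2}^2 .
\]
Since $|\tilde A|\le\ell$, Lemma~\ref{lem:mon} applies to the pair $(\tilde A,B)$ with $K$ independent of $y$. Set $Y(t)=\|e(t)\|_{L^2}^2+\int_0^t\|\nabla e\|_{L^2}^2$. By~\eqref{lip}, \eqref{mon} with $\delta=\eta/8$ and the Young inequality,
\[
-\int_0^t\!\!\int_\Omega(\tau-\tilde\tau):\nabla e\le\frac\eta2\int_0^t\|\nabla e\|_{L^2}^2+C\|r_0\|_{L^2(Q)}^2+C\int_0^t(1+\ell^2)Y .
\]
We insert this in~\eqref{rel}. The Gronwall Lemma gives $Y\le C\|r_0\|_{L^2(Q)}^2$, and~\eqref{lip} then bounds $\tau-\tilde\tau$.\qed

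\section{Global existence and longtime behaviour for the fluidity model}\label{sec:fl}

\subsection{Global existence}

We use the classical free energy of Oldroyd models (see~\cite{HuL}). For $\alpha=0$ it is $\Psi(\tau)=\lambda|\tau|^2/(4G)$. For $\alpha\ne0$ it is
\[
\Psi(\tau)=\frac G{2\alpha^2\lambda}\big(\tr\mathsf C-\log\det\mathsf C-d\big),\qquad\mathsf C=I+\frac{\alpha\lambda}G\tau,
\]
with $\Psi=+\infty$ unless $\mathsf C$ is positive definite. In both cases $\Psi\ge0$ and $|\tau|\le C(\Psi^{1/2}+\Psi)$. We set $\vartheta=2$ if $\alpha=0$ and $\vartheta=1$ otherwise.

\begin{thm}\label{th:fl}
Let $d\in\{2,3\}$ and $\alpha\in[-1,1]$. Assume that $\Psi(\tau_0)\in L^1(\Omega)$ and that $f_0:\Omega\to[0,\infty)$ is measurable. If $\alpha\ne0$, assume also that the initial age $1/f_0$ is bounded. Then~\eqref{sys} has a global weak solution. Equations~\eqref{sysb} and~\eqref{sysc} hold along almost every trajectory, and~\eqref{sysb} also holds in the sense of distributions. If $\Psi(\tau_0)$ is bounded, every weak solution agrees with a regular solution with the same data as long as the latter exists.
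\end{thm}

The proof reduces to the study of one particle. With Section~\ref{sec:lim} in mind, we include a parameter $\eps\in[0,1]$. For a history $A$ and $M=A^a+\alpha A^s$, consider
\begin{equation}\label{ode}
\begin{gathered}
\lambda(\tau'-M\tau-\tau M^T)=2GA^s-f\tau,\\
w'=1-\xi|\tau|+\nu f,\qquad w\ge0,\quad f\ge0,\quad fw=\eps,
\end{gathered}
\end{equation}
with $\tau,w$ absolutely continuous and $f$ locally integrable. For $\eps=1$ this is \eqref{sysb}--\eqref{sysc} along a trajectory.

\begin{lem}\label{lem:ode}
Let $\Psi(\tau_0)<\infty$ and $w_0\ge0$, with $w_0>0$ if $\eps>0$. Then~\eqref{ode} has a unique global solution, and for $t\le T$,
\begin{align}
\Psi(\tau)'&\le\tau:A-\frac\vartheta\lambda f\,\Psi(\tau),\label{free}\\
\|\tau\|_t&\le C\big(1+\Psi(\tau_0)\big)^{1/2}+C\|A\|_t .\label{growth}
\end{align}
The constant depends on $T$, on the coefficients and, only if $\alpha\ne0$, on an upper bound for $w_0$. It does not depend on $\eps$. Two solutions with the same $\tau_0$ and with $\int_0^t|A_i|\le R$ satisfy
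\begin{equation}\label{dep}
|\tau_1-\tau_2|(t)+|w_1-w_2|(t)\le C'\Big(\int_0^t|A_1-A_2|+|w_{0,1}-w_{0,2}|+|\eps_1-\eps_2|^{1/2}\Big),
\end{equation}
where $C'$ depends on $T$, $R$, the coefficients and an upper bound for $|\tau_0|$.
\end{lem}

\begin{proof}
We work with $\Phi(t)=\int_0^tf$, which, unlike $f$, is stable as $\eps\to0$.

\step{1}{The age equation}
Let $z$ be Lipschitz with $z(0)=w_0$. We seek $w=z+\nu\Phi$ with $w,f\ge0$ and $fw=\eps$. For $\eps>0$, the solution of $w'=z'+\nu\eps/w$ is global and positive. For $\eps=0$ this is the reflection problem of Skorokhod~\cite{Sk}, solved by $\nu\Phi(t)=\max_{s\le t}(-z(s))_+$. We claim that
\begin{equation}\label{sko}
\nu\sup_{[0,t]}|\Phi_1-\Phi_2|\le\sup_{[0,t]}|z_1-z_2|+\big(2\nu t\,|\eps_1-\eps_2|\big)^{1/2}.
\end{equation}
Let $h=\nu(\Phi_1-\Phi_2)-\sup_{[0,t]}|z_1-z_2|$. Where $h>0$ we have $w_1\ge w_2+h$, so that $f_1=\eps_1/w_1$ and $f_2\ge\eps_2/w_1$. There, $h'\le\nu|\eps_1-\eps_2|/h$. Hence $h_+^2\le2\nu t|\eps_1-\eps_2|$ on $[0,t]$. Exchanging the indices gives~\eqref{sko}.

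\step{2}{Existence and stability}
Let $P'=MP$ with $P(0)=I$. The stress equation is equivalent to
\[
\tau(t)=P(t)\Big(e^{-\Phi(t)/\lambda}\tau_0+\frac{2G}\lambda\int_0^te^{-(\Phi(t)-\Phi(s))/\lambda}\,(P^{-1}A^sP^{-T})(s)\,ds\Big)P(t)^T .
\]
This formula makes sense for every continuous nondecreasing $\Phi$ with $\Phi(0)=0$. It shows that $\tau$ is bounded independently of $\Phi$, and that
\[
|\tau_1-\tau_2|(t)\le C'\Big(\int_0^t|A_1-A_2|+\sup_{[0,t]}|\Phi_1-\Phi_2|\Big).
\]
From $\Phi$ we compute $\tau$, then $z(t)=w_0+t-\xi\int_0^t|\tau|$, then a new $\Phi$ by Step~1. By~\eqref{sko} this map is a contraction for an exponentially weighted supremum norm. This gives existence and uniqueness. The same two estimates and the Gronwall Lemma give~\eqref{dep}.

\step{3}{Free energy}
If $\alpha=0$, \eqref{free} is an equality, and $\lambda|\tau|'\le2G|A|$ gives~\eqref{growth}. Let $\alpha\ne0$. Then $\mathsf C'=M\mathsf C+\mathsf CM^T-(f/\lambda)(\mathsf C-I)$, so $\mathsf C$ stays positive definite by the Duhamel formula. As $\tr M=0$,
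\[
\Psi(\tau)'=\tau:A-\frac f\lambda\,\frac G{2\alpha^2\lambda}\big(\tr\mathsf C+\tr\mathsf C^{-1}-2d\big).
\]
The inequality $1/x-1\ge-\log x$ gives~\eqref{free}.

\step{4}{Rejuvenation controls the stress}
We prove~\eqref{growth} for $\alpha\ne0$. Where $w>1$ we have $w'\le1+\nu$. Hence $w\le\bar w:=\max(w_0,1)+(1+\nu)T$. Set $Z=1+\Psi(\tau)$ and $N=Z(0)+\int_0^t|\tau||A|$. By~\eqref{free} and the age equation,
\[
\sup_{[0,t]}Z\le N,\qquad\int_0^tf\Psi\le\lambda N,\qquad\nu\int_0^tf\le\bar w+\xi\int_0^t|\tau|\le CN .
\]
We now weight the free energy by the age:
\[
(wZ)'+\xi|\tau|Z\le(1+\nu f)Z+\bar w|\tau||A| .
\]
The integral of the right-hand side is at most $CN$. Since $|\tau|\le CZ$, we obtain $\|\tau\|_t^2\le CZ(0)+C\|\tau\|_t\|A\|_t$, which is~\eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fl}]
Let $\mu=0$, and let $\sigma_y[A]$ be the stress given by~\eqref{ode} with $\eps=1$ and data $\tau_0(y)$, $1/f_0(y)$. If $f_0(y)=0$, which we allow only for $\alpha=0$, we take $f\equiv0$; the estimates on $\tau$ in Steps~2 and~3 remain valid. This law is Borel, as a limit of Picard iterates. Estimates~\eqref{free}, \eqref{growth} and~\eqref{dep} give (H1), (H2) and (H3), with $k=C(1+\Psi(\tau_0))^{1/2}$. Both $k$ and $L_R$ are bounded if $\Psi(\tau_0)$ is. Theorem~\ref{th:gen} therefore applies.

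Along trajectories, $\lambda|\tau|'+f|\tau|\le2(G+\lambda|\tau|)|A|$. Hence all terms of the stress equation in~\eqref{ode} are integrable on $(0,T)\times\Omega$. We multiply it by $\psi\circ X$, where $\psi\in C_c^\infty((0,T)\times\Omega)$, integrate by parts in time and change variables. This gives~\eqref{sysb} in the sense of distributions.
\end{proof}

When the initial age is bounded, $f$ is integrable by the age equation. The last argument then shows that this equation also holds in the sense of distributions.

\begin{rmk}
The inelastic case $\lambda=0$ is covered too, for a bounded positive initial age. There $\tau=2GwD$ and $w'=1-2G\xi|A^s|w+\nu/w$, a thixotropic fluid of the kind introduced in~\cite{CNHB}. We take $\mu=2Gw$ and $\sigma=0$. The bounds $0<w\le\bar w$ give (H1) and (H2). The inequality $|w_1-w_2|'\le2G\xi\bar w|A_1-A_2|$ gives (H3).
\end{rmk}

\subsection{Longtime behaviour for homogeneous boundary conditions}

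\begin{thm}\label{th:long}
In Theorem~\ref{th:fl}, assume that $U=0$, $g=0$, $|\T\setminus\Omega|>0$ and that $1/f_0$ is bounded. The solution constructed above satisfies
\[
\frac\rho2\|u(t)\|_{L^2}^2+\int_\Omega\Psi(\tau(t))\le C(1+t)^{-\vartheta/\lambda},
\]
and $t\,f(t,X(t,y))\to1$ as $t\to\infty$ for almost every $y\in\Omega$.
\end{thm}

\begin{proof}
Let $w_*\ge\sup1/f_0$. Whatever the history, $w'\le1+\nu/w$, so by comparison
\[
w(t)\le\hat w(t):=w_*+t+\nu\log(1+t/w_*).
\]
Let $\theta=\vartheta/(\lambda\hat w)$. By the Poincar\'e inequality we may enlarge $w_*$ so that $\frac\rho2\theta(t)\|v\|_{L^2}^2\le\eta\|\nabla v\|_{L^2}^2$ for all $v\in V$ and $t\ge0$. For the solutions of~\eqref{app}, set $E_n=\frac\rho2\|u_n\|_{L^2}^2+\int_\Omega\Psi(S_y[B_n])\,dy$. The energy equality and~\eqref{free} give $E_n'\le-\theta E_n$. Moreover $\int_0^t\theta\ge\frac\vartheta\lambda\log(1+t)-C$. For each $t$, $S_y[B_n](t)\to S_y[A](t)$ in measure, by~\eqref{strong} and (H3). The decay estimate follows by weak lower semicontinuity and the Fatou Lemma.

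In particular $\int_1^\infty t^{-1}\|\tau(t)\|_{L^1}\,dt<\infty$. So $\int_1^\infty t^{-1}|\tau\circ X|\,dt<\infty$ for almost every $y$, which implies $\int_0^t|\tau\circ X|=o(t)$. We conclude from $t-\xi\int_0^t|\tau\circ X|\le w\circ X\le\hat w(t)$.
\end{proof}

\section{Solidification and fluidization in finite time}\label{sec:lim}

\subsection{The limit of fast kinetics}

We replace~\eqref{sysc} by
\begin{equation}\label{fast}
\eps(\partial_tf+u\cdot\nabla f)=(-1+\xi|\tau|)f^2-\nu f^3,\qquad0<\eps\le1 .
\end{equation}
This does not leave the family~\eqref{sys}: the triple $(u,\tau,f/\eps)$ solves~\eqref{sys} with $(\lambda,G,\nu)$ changed to $(\lambda/\eps,G/\eps,\nu\eps)$. With $w=\eps/f$, the constitutive equations are~\eqref{ode}. For $\eps=0$ they become~\eqref{sysb} and~\eqref{limit}. Since $w'=0$ almost everywhere on $\{w=0\}$, the limit fluidity is
\begin{equation}\label{flim}
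f=\nu^{-1}(\xi|\tau|-1)_+\,1_{\{w=0\}} .
\end{equation}
Without the last factor this would be a threshold law of the same type as Saramito's~\cite{Sa}. That factor keeps the memory of aging. A particle of age $w_0$ held at a constant stress $|\tau|>1/\xi$ stays solid for the time $w_0/(\xi|\tau|-1)$ and then flows.

\begin{thm}\label{th:lim}
Let $d\in\{2,3\}$, $\alpha\in[-1,1]$, $\Psi(\tau_0)\in L^1(\Omega)$ and $0\le w_0\in L^\infty(\Omega)$. Then the system \eqref{sysa}, \eqref{sysb}, \eqref{limit} has a global weak solution.

Let $(u^\eps,\tau^\eps,f^\eps)$ be any weak solutions of \eqref{sysa}, \eqref{sysb}, \eqref{fast} such that $w^\eps=\eps/f^\eps$ has initial value $w_0+\eps$. Every sequence $\eps\to0$ has a subsequence along which $(u^\eps,\nabla u^\eps,\tau^\eps,w^\eps)$ converges in $L^q((0,T)\times\Omega)$, for all $T$ and $q<2$, and $f^\eps$ converges in the sense of distributions, to a weak solution of the limit system.

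If $\Psi(\tau_0)$ is bounded and the limit system has a regular solution on $[0,T]$, the whole family converges to it, with error $O(\sqrt\eps)$ in the norms of Theorem~\ref{th:gen}(iii).
\end{thm}

\begin{proof}
Let $S^\eps$, $0\le\eps\le1$, be the law defined by~\eqref{ode} with data $(\tau_0,w_0+\eps)$. By Lemma~\ref{lem:ode} these laws are admissible with the same $\kappa,k,L_R$, and $|S^\eps_y[A]-S^0_y[A]|\le2C'\sqrt\eps$ on $[0,T]$. The three parts of Theorem~\ref{th:gen} give all claims on $u$ and $\tau$. By~\eqref{strong} and~\eqref{dep}, the ages converge in measure along the trajectories. They are bounded, so Lemma~\ref{lem:comp} gives $w^\eps\to w$ in $L^q$. Finally $\nu f^\eps=\partial_tw^\eps+\dv(w^\eps u^\eps)-1+\xi|\tau^\eps|$ converges to $\nu f$ in the sense of distributions.
\end{proof}

\subsection{Couette flow}

We now return to the setting of~\cite{BHLL}, where the fields are scalar and $y\in(0,1)$:
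\begin{equation}\label{cou}
\begin{gathered}
\rho u_t=\eta u_{yy}+\tau_y,\qquad\lambda\tau_t=Gu_y-f\tau,\qquad u(t,0)=0,\quad u(t,1)=a\ge0,\\
w_t=1-\xi|\tau|+\nu f,\qquad w\ge0,\quad f\ge0,\quad fw=\eps .
\end{gathered}
\end{equation}
For a solution we require that $v=u-ay$ belong to $C([0,T];L^2)\cap L^2(0,T;H^1_0)$ for all $T$, and that $(\tau,w,f)$ solve its equations, in the sense of~\eqref{ode}, for almost every $y$. We take $u_0-ay\in H^1_0$ and $\tau_0,w_0\in H^1$, with $w_0\ge0$ and initial age $w_0+\eps$.

Theorem~2.1 of~\cite{BHLL} states that for $\eps=1$, arbitrary positive coefficients and $H^1$ data $(u_0,\tau_0,f_0)$ with $f_0\ge0$, there is a global solution with $u,\tau,f$ continuous in time with values in $H^1$. By the rescaling described after~\eqref{fast}, it provides a solution $(u^\eps,\tau^\eps,w^\eps)$ for every $\eps>0$. For $a>0$ we let $(\tau_\infty,f_\infty)$ be the positive solution of $f_\infty\tau_\infty=Ga$ and $\nu f_\infty=\xi\tau_\infty-1$.

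\begin{thm}\label{th:1d}
For $\eps=0$, system~\eqref{cou} has a unique global solution, and
\[
\sup_{t\le T}\|(u^\eps-u,\tau^\eps-\tau,w^\eps-w)(t)\|_{L^2}\le C_T\sqrt\eps .
\]
\begin{itemize}
\item[(i)] If $a>0$, there is a finite time after which $w\equiv0$ and $f>0$ on $(0,1)$, even if the sample is entirely solid at first. Moreover $(u,\tau,f)\to(ay,\tau_\infty,f_\infty)$ in $L^2\times L^\infty\times L^\infty$.
\item[(ii)] If $a=0$ and $\frac{G\rho}\lambda\|u_0\|_{L^2}^2+\|\tau_0\|_{L^2}^2<\xi^{-2}$, there is a finite time after which $f\equiv0$ and $w>0$ on $(0,1)$.
\end{itemize}
\end{thm}

The constant $\xi^{-2}$ cannot be increased. If $u_0=w_0=0$ and $\tau_0$ is a constant larger than $1/\xi$, then $\tau$ decreases to $1/\xi$ without reaching it.

\begin{proof}
The first step gives bounds that are uniform in $\eps\in[0,1]$, and the second proves well-posedness. The last two prove (i) and (ii).

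\step{1}{Uniform bounds}
A bar denotes the mean over $(0,1)$. Every solution satisfies
\begin{equation}\label{en1}
\frac d{dt}\Big(\frac\rho2\|v\|_{L^2}^2+\frac\lambda{2G}\|\tau\|_{L^2}^2\Big)+\eta\|v_y\|_{L^2}^2+\frac1G\overline{f\tau^2}=a\bar\tau .
\end{equation}
Together with $\lambda|\tau|_t+f|\tau|\le G|u_y|$, this bounds $\bar\tau$ in $L^\infty(0,T)$, $v_y$ in $L^2(0,T;L^2)$ and $f\tau$ in $L^1(0,T;L^1)$. We borrow from~\cite{BHLL} the auxiliary function $Z=v+\eta^{-1}\int_0^y(\tau-\bar\tau)$. It vanishes at both ends, and
\begin{align}
Z_t-\frac\eta\rho Z_{yy}&=\frac G{\lambda\eta}v-\frac1{\lambda\eta}\int_0^y(f\tau-\overline{f\tau}),\nonumber\\
\lambda\tau_t+\Big(f+\frac G\eta\Big)\tau&=Ga+GZ_y+\frac G\eta\bar\tau .\label{tauZ}
\end{align}
The derivative of the Dirichlet heat semigroup has norm at most $j(t)=Ct^{-1/2}e^{-ct}$ on $L^\infty$. Therefore
\begin{equation}\label{Zy}
\|Z_y\|_{L^\infty}\le j\,\|Z(0)\|_{L^\infty}+C\,j*\big(\|v_y\|_{L^2}+\|f\tau-\overline{f\tau}\|_{L^1}\big),
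\end{equation}
where $*$ is the convolution in time. So $Z_y$ is bounded in $L^1(0,T;L^\infty)$. By~\eqref{tauZ}, $\tau$ is bounded. Hence $u_y=a+Z_y-(\tau-\bar\tau)/\eta$ is bounded in $L^1(0,T;L^\infty)$.

\step{2}{Well-posedness}
The proof of~\eqref{dep} applies to the scalar system, with $P=1$. By Step~1 its constant is independent of $y$ and $\eps$. Two solutions therefore satisfy
\[
\|(\tau_1-\tau_2,w_1-w_2)(t)\|_{L^2}^2\le C\int_0^t\|(u_1-u_2)_y\|_{L^2}^2+C|\eps_1-\eps_2|.
\]
They also satisfy $\rho\frac d{dt}\|u_1-u_2\|_{L^2}^2+\eta\|(u_1-u_2)_y\|_{L^2}^2\le\eta^{-1}\|\tau_1-\tau_2\|_{L^2}^2$. The Gronwall Lemma gives uniqueness, the rate $\sqrt\eps$, and the convergence of $u^\eps$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$. By~\eqref{dep}, the limit solves~\eqref{cou} with $\eps=0$.

\step{3}{Fluidization}
Let $\eps=0$ and $a>0$, and set
\[
Y=\frac\lambda{2G}(\tau-\tau_\infty)^2+\frac{\tau_\infty f_\infty}{G\xi}\,w .
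\]
Since $fw_t=0$ almost everywhere, we have
\[
f_\infty w_t=(f_\infty-f)w_t=\xi(f-f_\infty)(|\tau|-\tau_\infty)-\nu(f-f_\infty)^2 .
\]
It follows that $Y_t=(\tau-\tau_\infty)v_y-\mathfrak d$, where
\[
G\,\mathfrak d=f(|\tau|-\tau_\infty)^2+(f+f_\infty)\tau_\infty(|\tau|-\tau)+\frac{\nu\tau_\infty}\xi(f-f_\infty)^2 .
\]
In particular $\mathfrak d\ge c\,f(\tau-\tau_\infty)^2+c\,(f-f_\infty)^2$. With the momentum equation we get
\[
\frac d{dt}\Big(\frac\rho2\|v\|_{L^2}^2+\bar Y\Big)+\eta\|v_y\|_{L^2}^2+\bar{\mathfrak d}=0 .
\]
Thus $\|\tau-\tau_\infty\|_{L^2}$ is bounded, $\|v_y\|_{L^2}\in L^2(0,\infty)$ and $\bar{\mathfrak d}\in L^1(0,\infty)$.

The Cauchy-Schwarz inequality gives $\|f(\tau-\tau_\infty)\|_{L^1}\le C\bar f^{1/2}\bar{\mathfrak d}^{1/2}$ and $\bar f\le f_\infty+C\bar{\mathfrak d}^{1/2}$. Using also $\|f-f_\infty\|_{L^2}\le C\bar{\mathfrak d}^{1/2}$, we deduce
\[
\|\tau-\tau_\infty\|_{L^1}+\|f\tau-f_\infty\tau_\infty\|_{L^1}\le C\big(\bar{\mathfrak d}^{1/2}+\bar{\mathfrak d}\big).
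\]
By~\eqref{Zy}, the function $\eta v_y+\tau-\tau_\infty=\eta Z_y+\bar\tau-\tau_\infty$ is then bounded in absolute value by $h_1(t)+h_2(t)$, with $0\le h_i\in L^i(0,\infty)$. Hence, for almost every $y$,
\[
Y_t\le-\frac1{2\eta}(\tau-\tau_\infty)^2-\mathfrak d+C(1+Y)(h_1+h_2^2)\le-c\min(Y,1)+C(1+Y)(h_1+h_2^2).
\]
For the last inequality, note that $\mathfrak d\ge cf_\infty^2$ where $w>0$, and that $Y$ is a multiple of $(\tau-\tau_\infty)^2$ where $w=0$. The Gronwall Lemma shows first that $Y$ is bounded and then that $Y\to0$, both uniformly in $y$.

After some time we thus have $\xi\tau-1\ge\nu f_\infty/2$ everywhere. From then on $w_t\le-\nu f_\infty/2$ wherever $w>0$, so $w$ vanishes identically after a further finite time. By~\eqref{flim}, $f$ is then positive and tends to $f_\infty$ uniformly. The momentum equation gives $v\to0$ in $L^2$.

\step{4}{Solidification}
Let $\eps=0$ and $a=0$. By~\eqref{flim} we have $f|\tau|\le\xi f\tau^2$. So~\eqref{en1} gives $\|f\tau\|_{L^1}\in L^1(0,\infty)$, $\|v_y\|_{L^2}\in L^2(0,\infty)$ and $\sup_t|\bar\tau|<1/\xi$. By~\eqref{Zy}, $\|Z_y\|_{L^\infty}$ belongs to $L^1(0,\infty)+L^2(0,\infty)$. Equation~\eqref{tauZ} then yields
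\[
\limsup_{t\to\infty}\|\tau(t)\|_{L^\infty}\le\sup_t|\bar\tau|<1/\xi .
\]
After a finite time, $f\equiv0$ by~\eqref{flim}, and $w_t$ is bounded below by a positive constant.
\end{proof}

\section{Global existence for the H\'ebraud-Lequeux model}\label{sec:hl}

Here the state of a particle is a probability density $p$ on the Euclidean space of traceless symmetric matrices $\Sigma$, of dimension $N$. Let $\chi=1_{\{|\Sigma|>1\}}$ and $b>0$. The tensorial H\'ebraud-Lequeux equation with corotational derivative is
\begin{equation}\label{hl}
\begin{gathered}
\partial_tp+u\cdot\nabla_xp+(2GD+W\Sigma-\Sigma W):\nabla_\Sigma p=bf\Delta_\Sigma p-\chi p+f\delta_0,\\
f=\int\chi p\,d\Sigma,\qquad\tau=\int\Sigma\,p\,d\Sigma .
\end{gathered}
\end{equation}

\begin{thm}\label{th:hl}
Let $d\in\{2,3\}$ and let $p_0$ be measurable. Assume that, for almost every $y\in\Omega$, $p_0(y,\cdot)$ is a probability density of bounded variation with finite first moment and $f_0(y)>0$. Assume also $\tau_0\in L^2(\Omega)$. Then the system \eqref{sysa}, \eqref{hl} has a global weak solution, \eqref{hl} being satisfied along almost every trajectory.
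\end{thm}

\begin{proof}
We fix $y$ and show that~\eqref{hl} defines an admissible law.

\step{1}{Mild formulation}
Given a history $A$, let $P'=A^aP$ with $P(0)=I$, and $h(t)=2G\int_0^tP^TA^sP$. The matrix $P$ is orthogonal. In the rotating frame, $q(t,\Sigma)=p(t,P\Sigma P^T)$ solves
\[
\partial_tq+h':\nabla q=bf\Delta q-q+\mathcal Mq,\qquad\mathcal Mq=(1-\chi)q+\Big(\int\chi q\Big)\delta_0 .
\]
Let $\mathcal N_{s,t}$ be the Gaussian measure with mean $h(t)-h(s)$ and covariance $(2b\int_s^tf)I$. We solve
\begin{equation}\label{mild}
q(t)=e^{-t}\mathcal N_{0,t}*p_0+\int_0^te^{s-t}\mathcal N_{s,t}*\mathcal Mq(s)\,ds
\end{equation}
among probability densities that are continuous in time with values in $L^1$. The right-hand side preserves this class.

\step{2}{A truncated problem}
Replace $f$ by $\max(f,c)$ in the covariance, with $0<c\le1$. For two pairs $(q_i,h_i)$, let $\omega=\|q_1-q_2\|_{L^1}$ and $\hat h(t)=\sup_{[0,t]}|h_1-h_2|$. Differentiating the Gaussian with respect to its mean and its variance, and using that $p_0$ has bounded variation, we find
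\begin{align*}
\|\mathcal N^1_{s,t}-\mathcal N^2_{s,t}\|_{L^1}&\le C_c\Big(\frac{\hat h(t)}{\sqrt{t-s}}+\frac1{t-s}\int_s^t\omega\Big),\\
\|(\mathcal N^1_{0,t}-\mathcal N^2_{0,t})*p_0\|_{L^1}&\le C_c|p_0|_{BV}\Big(\hat h(t)+\frac1{\sqrt t}\int_0^t\omega\Big).
\end{align*}
The operator $\mathcal M$ does not increase the total variation norm, and
\[
\int_0^t\frac1{t-s}\int_s^t\omega(r)\,dr\,ds=\int_0^t\omega(r)\log\frac t{t-r}\,dr .
\]
Hence the two right-hand sides of~\eqref{mild} differ in $L^1$ by at most $C\hat h(t)+C\int_0^t(t-r)^{-1/2}\omega(r)\,dr$. The truncated problem thus has a unique solution, by contraction in a weighted norm, and two solutions satisfy
\begin{equation}\label{hldep}
\omega(t)\le C\hat h(t),\qquad t\le T.
\end{equation}

\step{3}{Lower bound on the fluidity}
For every $c\in[0,1]$, a solution satisfies $f(t)\ge e^{-T}\int\chi\,\mathcal N_{0,t}*p_0$, and
\[
\|\mathcal N_{0,t}*p_0-p_0\|_{L^1}\le|p_0|_{BV}\big(|h(t)|+\sqrt{2bNt}\big).
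\]
Consider a history within $L^1$ distance $1/L$ of some $A$ with $\|A\|_T\le R$. For it, $|h(t)|\le2G(R\sqrt t+1/L)$. If $L$ is large and $t_0$ is small, depending on $R$ and $p_0(y,\cdot)$, then $f\ge e^{-T}f_0/2$ on $[0,t_0]$.

For $t\ge t_0$ the variance of $\mathcal N_{0,t}$ is therefore bounded below. Such a Gaussian, whatever its mean, gives a mass bounded below to the exterior of the unit ball. So $f\ge c_0>0$ on $[0,T]$, with $c_0$ independent of $c$. Taking $c=c_0$, we see that~\eqref{mild} has a unique solution, and that~\eqref{hldep} holds uniformly for these histories.

\step{4}{Admissibility}
The mean $\hat\sigma=\int\Sigma q$ satisfies $\hat\sigma'=h'-\hat\sigma+r$, where $r=\int(1-\chi)\Sigma q$ and $|r|\le1$. We set $\mu=0$ and $\sigma[A]=P\hat\sigma P^T$, which is Borel as a limit of Picard iterates. Then
\[
2G\,\sigma[A]:A=\hat\sigma:h'\ge\tfrac12(|\hat\sigma|^2)'-\tfrac14,\qquad|\hat\sigma(t)|\le|\tau_0|+1+2G\int_0^t|A| .
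\]
This gives (H1) and (H2) with $k=C(1+|\tau_0|)$. For $A,B$ as in (H3), we have $|P_B-P_A|\le m$ and $\hat h\le C(1+R)m$. Together with~\eqref{hldep}, which controls the difference of the terms $r$, this gives (H3). Theorem~\ref{th:gen}(i) concludes the proof.
\end{proof}

\end{document}
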